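\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\WW}{\mathcal W}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\at}{{\rm at}}
\newcommand{\red}{{\rm red}}
\newcommand{\chib}{\overline{\chi}}
\newcommand{\Pb}{\overline{P}_{\rm at}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\ut}{\underline{t}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title{Borel summability of the expansion in the fine structure constant in non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
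We study an atom with a non-degenerate ground state coupled to the quantized radiation field, with an ultraviolet cutoff that is fixed in Rydberg units. We show that the ground state energy is a $C^\infty$ function of the fine structure constant $\alpha$ on a fixed interval $[0,\alpha_0]$, and that its $m$-th Taylor coefficient at zero is at most $(Cm/\log m)^m$. Analogous statements hold for the ground state. For Coulomb atoms, with any number of electrons, we show that the energy is analytic in a disc tangent to the imaginary axis at $\alpha=0$ and equals the Borel sum of its Taylor series. The same method recovers the ground state projection in every bounded region of space from its expansion.
\end{abstract}

\section{Introduction}

In non-relativistic quantum electrodynamics (qed) the electrons of an atom are Schr\"odinger particles which are minimally coupled to massless photons. In atomic units the fine structure constant $\alpha$ enters the Hamiltonian twice. It gives the coupling constant $g=\alpha^{3/2}$, and it gives the ratio $\beta=\alpha$ of the size of the atom to the typical photon wavelength. We keep the ultraviolet cutoff fixed in these units and ask whether the ground state energy is determined by its expansion in powers of $\alpha$.

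Bach, Fr\"ohlich and Pizzo \cite{BFP06,BFP09} constructed expansions to all orders with $\alpha$ dependent coefficients. Hasler and Herbst proved that the ground state and its energy are analytic in $g$, uniformly for real $\beta$ \cite{HH2}. In \cite{HH3} they showed that for each $k$ these objects are $k$ times continuously differentiable in $\beta$, provided $|g|$ is below a threshold depending on $k$. Consequently the energy is $C^k$ in $\alpha$ on an interval $[0,c_k)$ and has an asymptotic power series. Logarithms, which appear for other scalings of the cutoff \cite{BCVV10}, are therefore absent. To our knowledge \cite{HH3} is the strongest previous result on the $\alpha$ dependence in this model. It does not exclude that $c_k\to0$, states no bound on the growth of the coefficients of the series in $\alpha$, and does not show that this series determines the energy. Other work on analyticity and expansions treats infrared regularized couplings \cite{GH09,HL22}, spin-boson models \cite{HH1,BHL18}, or quadratic Hamiltonians in the dipole approximation \cite{IIMS26}.

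We prove two results. The first holds under exactly the hypothesis of \cite{HH3}. The coefficient of $g^n$ is analytic in $\beta$ in a strip of width proportional to $1/n$, where it is bounded by $C^n$. It follows that the threshold for $g$ can be chosen independently of $k$ and that the dependence on $\beta$ is of Gevrey class two. It also follows that the series in $\alpha$, suitably truncated, approximates the energy up to an error $\alpha^{c/\alpha}$. The second result concerns Coulomb atoms. For these the ground state energy is analytic in a disc $\re \alpha^{-1}>\alpha_1^{-1}$, the Borel transform of its Taylor series $\sum_m c_m\alpha^m$ is entire, and
$$
E(\alpha)=\int_0^\infty e^{-t}\sum_{m=0}^\infty \frac{c_m}{m!}(\alpha t)^m\,dt ,\qquad 0<\alpha<\alpha_1 .
$$
Thus perturbation theory in $\alpha$ determines the energy exactly. We do not decide whether the series itself converges.

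We now comment on the proof. The infrared problem is handled by operator theoretic renormalization \cite{BFS98,BCFS03}. We use it only through a theorem of Hasler and Herbst, which says that the resulting eigenvalue and eigenvector depend analytically on a rotation invariant integral kernel. The remaining difficulty is that $e^{i\beta k\cdot x}$ is unbounded for non-real $\beta$. For the first result we truncate the kernel at order $g^n$ and distribute the exponential decay of the atomic ground state over the $n$ photon factors. A similar distribution of weights, over $k$ derivatives, is used in \cite[Section 6]{HH3}. For the second result we use exterior complex scaling, due to Simon \cite{Si79}, in a smooth form as in Hunziker \cite{Hu86}. Combining complex scaling with a summability criterion is a classical idea for isolated eigenvalues \cite{GGS70,AHS81}. Here the criterion of Nevanlinna and Sokal \cite{So80} requires us to reach angles $\pi/2-|\arg\beta|$ of order $|\beta|$. The main new point is that this is possible if the scaling starts at the distance $1/|\beta|$ from the nucleus. The key estimate is Lemma \ref{lem:coercive}.

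\section{Model and Statement of Results}

Let $\FF$ be the bosonic Fock space over $L^2(\R^3\times\Z_2)$, with vacuum $\Omega$. We write $K=(k,\lambda)$, and $\int dK$ includes the sum over $\lambda$. The field energy is $H_f=\int |k|a^*(K)a(K)\,dK$, and the vector potential is
$$
A_\Lambda(x)=\int\frac{dK\,\kappa_\Lambda(k)}{\sqrt{2|k|}}\,\varepsilon(K)\left[e^{-ik\cdot x}a^*(K)+e^{ik\cdot x}a(K)\right].
$$
Here $\kappa_\Lambda$ is the indicator function of $\{|k|\le\Lambda\}$ with $\Lambda<\infty$ fixed. The real polarization vectors $\varepsilon(k,\lambda)$ depend measurably on $k/|k|$ and form, together with $k/|k|$, an orthonormal basis. Let $\HH_\at$ be the antisymmetric subspace of $L^2(\R^{3N})$. In $\HH=\HH_\at\otimes\FF$ we consider
$$
H_{g,\beta}=\ :\sum_{j=1}^N\big(p_j+gA_\Lambda(\beta x_j)\big)^2:+V+H_f ,
$$
where $p_j=-i\nabla_{x_j}$, the colons denote Wick ordering, and the domain is $D(-\Delta+H_f)$. We set $H_\at=-\Delta+V$. Our first hypothesis is that of \cite{HH3}.

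\medskip\noindent
{\bf Hypothesis (H)}
\begin{itemize}
\item[(i)] The real potential $V$ is unchanged by permutations of the electrons and by simultaneous rotations.
\item[(ii)] $V$ is $\Delta$-bounded with relative bound zero.
\item[(iii)] The bottom $E_\at$ of the spectrum of $H_\at$ is a simple isolated eigenvalue.
\end{itemize}

We fix a normalized eigenvector $\varphi_\at$ for $E_\at$ and write $D_r=\{z\in\C \mid |z|<r\}$. The space of functions on $\R$ with $k$ bounded continuous derivatives is denoted by $C^k_B$. Our first main result is the following.

\begin{theorem}\label{thm:main1}
Assume (H). There are positive constants $g_0,\delta,C$ such that for $g\in D_{g_0}$ and $\beta\in\R$ the operator $H_{g,\beta}$ has an eigenvalue $E_\beta(g)$, an eigenvector $\psi_\beta(g)$, and a rank one eigenprojection $P_\beta(g)$ with the properties below. The letter $f$ stands for any of $E,\psi,P$.
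\begin{itemize}
\item[(i)] $E_\beta(g)=\inf\sigma(H_{g,\beta})$ for real $g$. Moreover $E_\beta(-g)=E_\beta(g)$ and $P_\beta(g)^*=P_\beta(\overline g)$.
\item[(ii)] We have $f_\beta(g)=\sum_{n\ge0}f^{(n)}_\beta g^n$, where $f^{(0)}_\beta$ does not depend on $\beta$. For $n\ge1$ the function $\beta\mapsto f_\beta^{(n)}$ extends analytically to the strip
$$S_n=\{\beta\in\C \mid |\im\beta|<\delta/n\},$$
and there $\|f^{(n)}_\beta\|\le C(3g_0)^{-n}$.
\item[(iii)] For every $k\in\N_0$ the map $g\mapsto f_{(\cdot)}(g)$ is analytic on $D_{g_0}$ with values in $C_B^k$, and for $g\neq0$
$$
\sup_{\beta\in\R}\|\partial_\beta^k f_\beta(g)\|\le \frac{C^{k+1}(k!)^2}{\big(\log(3g_0/|g|)\big)^{k}} .
$$
\end{itemize}
\end{theorem}

In particular Theorem 1 of \cite{HH3} holds with a single $g_0$ for all $k$. Now put $g=\alpha^{3/2}$ and $\beta=\alpha$. Separating even and odd powers of $g$ gives $f_\alpha(\alpha^{3/2})=f_+(\alpha)+\alpha^{3/2}f_-(\alpha)$, with
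\begin{equation}\label{eq:pm}
f_+(\alpha)=\sum_{n=0}^\infty f^{(2n)}_\alpha\alpha^{3n},\qquad f_-(\alpha)=\sum_{n=0}^\infty f^{(2n+1)}_\alpha\alpha^{3n}.
\end{equation}
We have $E_-=0$ and write $E(\alpha)=E_+(\alpha)$.

\begin{corollary}\label{cor:smooth}
Assume (H). There are $\alpha_0,C>0$ such that each of the functions $u=E,\psi_\pm,P_\pm$ is $C^\infty$ on $[0,\alpha_0]$, and its Taylor coefficients $c_m$ at zero satisfy
\begin{equation}\label{eq:remainder}
\|c_m\|\le\Big(\frac{Cm}{\log m}\Big)^m,\qquad
\Big\|u(\alpha)-\sum_{l<m}c_l\alpha^l\Big\|\le\Big(\frac{Cm|\alpha|}{\log m}\Big)^m
\end{equation}
for all $m\ge2$ and $\alpha\in[0,\alpha_0]$.
\end{corollary}

With $c=(2eC)^{-1}$ and $m=\lceil c\,\alpha^{-1}\log\alpha^{-1}\rceil$, the remainder in \eqref{eq:remainder} is at most $e^{-m}\le\alpha^{c/\alpha}$ for small $\alpha$. To recover $u$ exactly we specialize the potential.

\medskip\noindent
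{\bf Hypothesis (C)} The potential has the form
$$
V=\sum_{j=1}^N v(x_j)+\sum_{i<j}\frac{\nu}{|x_i-x_j|},
$$
where $\nu\ge0$ and $v\in L^2_{\rm loc}(\R^3)$ is real, radial, and equal to $-Z/|x|$ outside a ball.

\medskip
This covers point nuclei and extended spherical nuclei. It implies (H)(i) and (H)(ii). Hydrogen satisfies both hypotheses. For $R>0$ let $1_R$ denote multiplication by the indicator function of $\{\max_j|x_j|\le R\}$. Our second main result is the following.

\begin{theorem}\label{thm:main2}
Assume (H) and (C), and let $R>0$. There is $c>0$ such that $E_\beta(g)$ and $1_RP_\beta(g)1_R$ extend from $\beta>0$ to bounded analytic functions of $(g,\beta)$ on
$$
\mathcal U_c=\{(g,\beta)\in\C^2\mid\beta\ne0,\ \max(|g|,|\beta|)<c\cos(\arg\beta)\}.
$$
\end{theorem}

\begin{corollary}\label{cor:borel}
Assume (H) and (C), let $R>0$, and let $u$ be one of $E$, $1_RP_+1_R$, $1_RP_-1_R$. There is $\alpha_1>0$ such that $u$ extends analytically to the disc $\mathcal D=\{\alpha\mid\re\alpha^{-1}>\alpha_1^{-1}\}$, and \eqref{eq:remainder} holds on $\mathcal D$ for some $C$. The Borel transform $\widehat u(t)=\sum_m c_mt^m/m!$ is entire, and
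$$
u(\alpha)=\frac1\alpha\int_0^\infty e^{-t/\alpha}\,\widehat u(t)\,dt,\qquad\alpha\in\mathcal D,
$$
where the integral converges absolutely.
\end{corollary}

Hence the expansion also determines the expectation in the ground state $\psi_\alpha(\alpha^{3/2})$ of every bounded observable $O$ of the atom and the field with $O=1_RO1_R$, for $\alpha$ below a threshold depending on $R$.

\section{Outline of the Proof}

Section \ref{sec:ban} states the result from the renormalization analysis that we use. In Section \ref{sec:ini} we carry out an initial Feshbach transformation at an arbitrary energy scale $\rho$, for atomic Hamiltonians which need not be self-adjoint. It applies when the perturbation is smaller than a fixed multiple of $\rho$. In Section \ref{sec:strip} we keep $\rho$ fixed and continue the resulting kernel in $\beta$, order by order in $g$. In Section \ref{sec:ext} we deform the Coulomb Hamiltonian and take $\rho$ proportional to $\cos(\arg\beta)$. The main results are proved in Section \ref{sec:main}. Appendix A contains an operator bound, and Appendix B the facts about power series that we need.

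Constants $C$ may change from line to line. They depend only on $N$, $V$, $\Lambda$ and on auxiliary functions that are fixed once. Numbers of statements in \cite{HH2,HH3} refer to the arXiv versions. We write $P_\at=|\varphi_\at\rangle\langle\varphi_\at|$, $\Pb=1-P_\at$, $\jx=(1+\sum_j|x_j|^2)^{1/2}$, and
$$
b_r=(1-\Delta+r)^{1/2},\qquad b=b_0,\qquad B=(1-\Delta+H_f)^{1/2}.
$$
Let $X=D(b)\subset\HH_\at$, and let $X^*\supset\HH_\at$ be its antidual. By (H) there is $\rho_0\in(0,1]$ with
\begin{equation}\label{eq:gap}
\langle u,(H_\at-E_\at+r)u\rangle\ge\rho_0\|b_ru\|^2,\qquad u\in\Pb X,\quad r\ge0 .
\end{equation}
Since $E_\at$ is a discrete eigenvalue, the Combes--Thomas argument \cite{CT73} gives $\gamma_*>0$ with
\begin{equation}\label{eq:decay}
e^{\gamma_*\jx}\varphi_\at\in X .
\end{equation}
For small $|g|$ the interaction is small relative to $-\Delta+H_f+1$, both as an operator and as a form, uniformly in $\beta\in\R$. Hence $H_{g,\beta}$ is the operator associated with its form on $D(B)$, and it suffices to solve the eigenvalue equation in the sense of forms.

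\section{Banach Spaces of Hamiltonians}\label{sec:ban}

We use the spaces of \cite[Section 5]{HH3}. Let $K^{(m)}=(K_1,\dots,K_m)$ and $K^{(m,n)}=(K^{(m)},\widetilde K^{(n)})$. The product of the moduli of all momenta in $K^{(m,n)}$ is written $|K^{(m,n)}|$, and $\Sigma[K^{(m)}]=\sum_i|k_i|$. The symbols $a^*(K^{(m)})$ and $a(\widetilde K^{(n)})$ denote products. Let $P_\red=1_{[0,1]}(H_f)$ and $\HH_\red=P_\red\FF$.

A kernel $w_{m,n}(r,K^{(m,n)})$ is an essentially bounded measurable function of $K^{(m,n)}$, with all momenta in the unit ball, taking values in $C^1[0,1]$. It is symmetric in $K^{(m)}$ and in $\widetilde K^{(n)}$, and it vanishes for $r>1-\max(\Sigma[K^{(m)}],\Sigma[\widetilde K^{(n)}])$. For $0<\xi<1$ let $\WW_\xi^\#$ be the Banach space of sequences $w=(w_{m,n})$ with norm
$$
\sum_{m,n\ge0}\xi^{-m-n}\|w_{m,n}\|^\#,\qquad \|w_{m,n}\|^\#=\|w_{m,n}\|_\infty+\|\partial_rw_{m,n}\|_\infty .
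$$
The formula
$$
H(w)=\sum_{m,n\ge0}(8\pi)^{-\frac{m+n}2}P_\red\int\frac{dK^{(m,n)}}{|K^{(m,n)}|^{1/2}}\,a^*(K^{(m)})w_{m,n}(H_f,K^{(m,n)})a(\widetilde K^{(n)})P_\red
$$
defines a bounded injective linear map from $\WW_\xi^\#$ to $\mathcal B(\HH_\red)$ \cite[Theorem 7]{HH3}.

The group $SO(3)$ acts on $\HH_\at$ by rotating the arguments. It acts on $\FF$ through the identification of one-photon states with transversal vector fields. The operator $H_{g,\beta}$ is invariant \cite[Section 4]{HH3}. So is $\varphi_\at$, because it spans a one-dimensional representation. Let $\WW$ be the Banach space, with the supremum norm, of bounded analytic functions $w:D_{1/2}\to\WW_\xi^\#$ for which $H(w(z))$ is rotation invariant for all $z$. Define $w_*\in\WW$ by $H(w_*(z))=H_f-z$.

\begin{theorem}[Hasler and Herbst]\label{thm:rg}
There are $\xi\in(0,1)$, $\epsilon_*>0$ and maps $e_{(0)}:\mathcal B_*\to D_{1/2}$ and $\psi_{(0)}:\mathcal B_*\to\HH_\red$ on the ball $\mathcal B_*=\{w\in\WW\mid\|w-w_*\|\le\epsilon_*\}$ such that the following holds.
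\begin{itemize}
\item[(a)] $H(w(e_{(0)}[w]))\psi_{(0)}[w]=0$ and $\|\psi_{(0)}[w]\|\le4e^4$.
\item[(b)] $e_{(0)}[w_*]=0$ and $\psi_{(0)}[w_*]=\Omega$.
\item[(c)] If $w\in\mathcal B_*$ depends analytically on finitely many complex parameters, then so do $e_{(0)}[w]$ and $\psi_{(0)}[w]$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 25 (a), (c), (e)]{HH3}, applied with $k=0$ to kernels that do not depend on $\beta$; see also \cite{HH1,HH2}. Rotation invariance of a kernel and of its operator are equivalent by \cite[Lemma 9]{HH3}. Part (c) is stated there for one parameter, and Hartogs' theorem extends it to several. We fix $\xi$ and $\epsilon_*$ from now on.

\section{Initial Feshbach Transformation}\label{sec:ini}

Let $\LL$ be the space of bounded operators $h:X\to X^*$, with norm $\|b^{-1}hb^{-1}\|$. An \emph{interaction} is a family $G=(G_{m,n})_{m+n\le2}$ of weakly measurable $\LL$-valued functions of $K^{(m,n)}$. They are symmetric in each group of variables and vanish unless all momenta have modulus at most $\Lambda$. We require that
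$$
\|G\|=\|b^{-1}G_{0,0}b^{-1}\|+\sup\|G_{1,0}b^{-1}\|+\sup\|b^{-1}G_{0,1}\|+\sum_{m+n=2}\sup\|G_{m,n}\|
$$
is finite, the norms on the right being those of $\mathcal B(\HH_\at)$. For $m+p+n+q\le2$ we set
$$
W^{m,n}_{p,q}[G](K^{(m,n)})=\int\frac{dY^{(p,q)}}{|Y^{(p,q)}|^{1/2}}\,a^*(Y^{(p)})G_{m+p,n+q}(K^{(m)},Y^{(p)},\widetilde K^{(n)},\widetilde Y^{(q)})a(\widetilde Y^{(q)}),
$$
and $W[G]=\sum_{p+q\le2}W^{0,0}_{p,q}[G]$. In Appendix A we show that
\begin{equation}\label{eq:vertex}
\|B^{-1}W^{m,n}_{p,q}[G](K^{(m,n)})B^{-1}\|\le C\|G\| .
\end{equation}
Let $0<\rho\le1$. We call $h\in\LL$ \emph{$\rho$-admissible} if $h$ is rotation invariant, $h=\Pb h\Pb$, and there is $\omega\in\C$ with $|\omega|=1$ such that
\begin{equation}\label{eq:adm}
\re\,\omega\langle u,(h+r)u\rangle\ge\rho\|b_ru\|^2,\qquad u\in\Pb X,\quad r\ge0.
\end{equation}

\begin{theorem}\label{thm:ini}
Assume (H). There is $\eta>0$ with the following property. Let $0<\rho\le1$, let $h$ be $\rho$-admissible, let $W[G]$ be rotation invariant, and let $\|G\|\le\eta\rho$. Then there are $\EE\in D_{\rho/2}$ and $\Psi\in D(B)$ such that
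$$
(h+H_f+W[G]-\EE)\Psi=0,\qquad\|\Psi-\varphi_\at\otimes\Omega\|\le\tfrac14 .
$$
If $\rho$ is fixed and $(h,G)$ depends analytically on finitely many parameters, subject to these conditions, then so do $\EE$ and $\Psi$.
\end{theorem}

We prove the theorem in the rest of this section. The construction is the smooth Feshbach map of \cite{BCFS03}, written for forms and with constants that are uniform in $\rho$.

Fix smooth functions $\chi_1,\chib_1:[0,\infty)\to[0,1]$ with $\chi_1^2+\chib_1^2=1$, $\chi_1=1$ on $[0,3/4]$, and $\chi_1=0$ on $[1,\infty)$. For $C^2$ functions $F:[0,\infty)\to\mathcal B(X^*,X)$ define
$$
|F|_\rho=\max_{0\le i\le2}\ \sup_{r\ge0}\ \rho^{i+1}\|b_r\,\partial_r^iF(r)\,b_r\| .
$$
Let $z\in D_{1/2}$. By \eqref{eq:adm} and the Lax--Milgram lemma, $h+r-\rho z$ is a bijection from $\Pb X$ to $\Pb X^*$. Its inverse, extended by zero on $\varphi_\at$, is denoted by $\mathcal R(r,z)$ and satisfies $\|b_r\mathcal R(r,z)b_r\|\le2/\rho$. Set
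\begin{equation}\label{eq:F}
F(r,z)=\mathcal R(r,z)+\frac{\chib_1(r/\rho)^2}{r-\rho z}P_\at .
\end{equation}
We have $\partial_r\mathcal R=-\mathcal R^2$ and $\|b_rP_\at b_r\|=\|b\varphi_\at\|^2+r$. On the support of the second term in \eqref{eq:F} we have $r\ge3\rho/4$ and $|r-\rho z|\ge r/3$. Therefore
\begin{equation}\label{eq:Fbound}
|F(\cdot,z)|_\rho\le C .
\end{equation}
The Neumann series shows that $F$ is analytic in $h$ and $z$ with respect to $|\cdot|_\rho$.

Let $\Gamma_\rho$ be the unitary dilation of $\FF$ with $\Gamma_\rho H_f\Gamma_\rho^*=\rho H_f$. Put $\chi=P_\at\otimes\chi_1(H_f/\rho)$, and define $\iota:\HH_\red\to\HH$ by $\iota u=\varphi_\at\otimes\Gamma_\rho^*u$. We abbreviate $W=W[G]$, $F=F(H_f,z)$, and $T=h+H_f-\rho z$. By \eqref{eq:vertex} and \eqref{eq:Fbound}, the norm of $FW$ on $D(B)$ is at most $C\|G\|/\rho$. If this is at most $1/2$, then
\begin{equation}\label{eq:Q}
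Q(z)=\sum_{L=0}^\infty(-FW)^L\chi\iota
\end{equation}
converges and satisfies $\|BQ(z)\|\le C$. We have $TF=1-\chi^2$, $Q=\chi\iota-FWQ$, $T\chi\iota=\rho\chi\iota(H_f-z)$, and $\iota\iota^*\chi=\chi$. Hence
\begin{equation}\label{eq:fesh}
(T+W)Q(z)=\rho\,\chi\iota\,\mathcal K(z),\qquad \mathcal K(z)=H_f-z+\rho^{-1}\iota^*\chi WQ(z).
\end{equation}
The operator $\mathcal K(z)$ on $\HH_\red$ is rotation invariant.

Next we normal order $\mathcal K(z)$. Consider tuples $\ut=(m_l,p_l,n_l,q_l)_{l=1}^L$ of nonnegative integers with $d_l:=m_l+p_l+n_l+q_l\le2$. There are $15^L$ such tuples of length $L$. Put $m=\sum_lm_l$ and $n=\sum_ln_l$, split $K^{(m,n)}$ into consecutive blocks $K_l^{(m_l,n_l)}$, and let
$$
r_l=\sum_{i\le l}\Sigma[\widetilde K_i^{(n_i)}]+\sum_{i>l}\Sigma[K_i^{(m_i)}],\qquad 0\le l\le L.
$$
Given interactions $G^1,\dots,G^L$, functions $F_1,\dots,F_{L-1}$, and $u,u'\in X$, we define
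\begin{equation}\label{eq:v}
\begin{split}
v_{\ut}(r,K^{(m,n)})={}&\rho^{-1}\chi_1(r+r_0)\chi_1(r+r_L)\\
&\times\Big\langle u'\otimes\Omega,\prod_{l=1}^{L-1}\Big\{W_l\,F_l\big(H_f+\rho(r+r_l)\big)\Big\}W_L\,u\otimes\Omega\Big\rangle,
\end{split}
\end{equation}
where $W_l=W^{m_l,n_l}_{p_l,q_l}[G^l](\rho K_l^{(m_l,n_l)})$.

\begin{lemma}\label{lem:chain}
The function $v_{\ut}$ is $C^1$ in $r$, has the support property of a kernel, and satisfies
$$
\|v_{\ut}\|^\#\le\|bu\|\,\|bu'\|\prod_{l=1}^L\frac{C\|G^l\|}{\rho}\prod_{l=1}^{L-1}|F_l|_\rho .
$$
\end{lemma}

\begin{proof}
The support property follows from $r_0=\Sigma[K^{(m)}]$ and $r_L=\Sigma[\widetilde K^{(n)}]$. For $s\ge0$ we have $\|b_rb_{r+s}^{-1}\|\le1$, and hence
$$\|B\,(\partial_r^iF_l)(H_f+s)B\|\le\rho^{-i-1}|F_l|_\rho,\qquad i=0,1,2.$$
The case $i=2$ shows that $s\mapsto BF_l(H_f+s)B$ is $C^1$ in norm. Insert $BB^{-1}$ or $B^{-1}B$ between neighbouring factors of \eqref{eq:v} and use \eqref{eq:vertex}. This gives the bound on $\|v_{\ut}\|_\infty$. The derivative in $r$ is a sum of $L+1$ terms. Each obeys a bound of the same form, because the chain rule supplies a factor $\rho$ when $F_l$ is differentiated. The number of terms is absorbed in $C^L$.
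\end{proof}

Now take $G^l=G$, $F_l=F(\cdot,z)$, and $u=u'=\varphi_\at$. We use the generalized Wick theorem of \cite{BFS98,BFS99}, in the form given in \cite[Section 6]{HH3}, followed by the dilation $\Gamma_\rho$. It gives $\mathcal K(z)=H(w(z))$ with
\begin{equation}\label{eq:w}
(w-w_*)_{m,n}=(\sqrt{8\pi}\rho)^{m+n}\sum_{L=1}^\infty(-1)^{L+1}\sum_{\ut}\prod_{l=1}^L\binom{m_l+p_l}{p_l}\binom{n_l+q_l}{q_l}\,v_{\ut}^{\rm sym}.
\end{equation}
The inner sum runs over tuples of length $L$ with the given $m,n$, and ``sym'' denotes symmetrization. For each $L$ this is an algebraic identity on vectors with finitely many photons. It applies to our forms, since the replacements $G\to b^{-1}Gb^{-1}$, $F\to bFb$, $\varphi_\at\to b\varphi_\at$ make all atomic operators bounded and change neither side. A factor $G_{0,0}$ commutes with the field operators and takes no part in contractions.

\begin{proof}[Proof of Theorem \ref{thm:ini}]
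Since $m+n\le2L$ and $\rho\le1$, Lemma \ref{lem:chain} and \eqref{eq:Fbound} give
$$
\|w-w_*\|\le\sum_{L\ge1}(C\|G\|/\rho)^L .
$$
Thus there is $\eta_0>0$ such that \eqref{eq:Q} converges and $w\in\mathcal B_*$ whenever $\|G\|\le\eta_0\rho$. Each $v_{\ut}$ is a bounded multilinear function of the $G^l$ and $F_l$, and the series converge uniformly. So $w$ and $Q$ are analytic in $z$ and in the parameters. Set
\begin{equation}\label{eq:EPsi}
\EE=\rho\,e_{(0)}[w],\qquad\Psi=Q(e_{(0)}[w])\,\psi_{(0)}[w].
\end{equation}
The eigenvalue equation, the analyticity, and the bound $\|\Psi\|\le C$ follow from \eqref{eq:fesh} and Theorem \ref{thm:rg}. Finally, replace $G$ by $sG$ with $|s|<\eta_0\rho/\|G\|$. At $s=0$ we have $\Psi=\varphi_\at\otimes\Omega$, so the Schwarz lemma gives $\|\Psi-\varphi_\at\otimes\Omega\|\le C\|G\|/\rho$. The theorem follows for small $\eta$.
\end{proof}

\section{Continuation to Strips}\label{sec:strip}

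In this section we assume (H) and take $\rho=\rho_0$ and $h=H_\at-E_\at$. This $h$ is $\rho_0$-admissible by \eqref{eq:gap}. Let
$$
\mathsf A_j^\pm(K)=2^{-1/2}\kappa_\Lambda(k)\,e^{\mp i\beta k\cdot x_j}\varepsilon(K).
$$
For real $\beta$ we have $H_{g,\beta}-E_\at=h+H_f+W[G]$, with $G_{0,0}=0$ and
\begin{equation}\label{eq:G}
\begin{aligned}
G_{1,0}&=2g\sum_j\mathsf A_j^+(K)\cdot p_j, & G_{0,1}&=2g\sum_jp_j\cdot\mathsf A_j^-(\widetilde K),\\
G_{2,0}&=g^2\sum_j\mathsf A_j^+(K_1)\cdot\mathsf A_j^+(K_2), & G_{0,2}&=g^2\sum_j\mathsf A_j^-(\widetilde K_1)\cdot\mathsf A_j^-(\widetilde K_2),\\
G_{1,1}&=2g^2\sum_j\mathsf A_j^+(K)\cdot\mathsf A_j^-(\widetilde K).
\end{aligned}
\end{equation}
Since $\|G\|\le C|g|$ for $|g|\le1$, Theorem \ref{thm:ini} applies for small $|g|$, uniformly in $\beta\in\R$. Collecting powers of $g$ in \eqref{eq:w} and \eqref{eq:Q}, we write
$$
w=w_*+\sum_{d\ge1}g^dw^{[d]}_\beta,\qquad Q(z)=\chi\iota+\sum_{d\ge1}g^dQ^{[d]}_\beta(z).
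$$

\begin{theorem}\label{thm:strip}
There are $\delta,C_1>0$ such that for every $d\ge1$ the functions $\beta\mapsto w_\beta^{[d]}\in\WW$ and $(\beta,z)\mapsto Q_\beta^{[d]}(z)\in\mathcal B(\HH_\red,\HH)$ extend analytically to $S_d$ and $S_d\times D_{1/2}$, respectively. The extensions are bounded by $C_1^d$.
\end{theorem}

\begin{proof}
We first conjugate $F$ with exponential weights. Put $\widehat h=h+P_\at$. By \eqref{eq:gap} we have $\|b_r(\widehat h+r-\rho z)^{-1}b_r\|\le C$ for $r\ge0$ and $z\in D_{1/2}$. For $0\le\gamma\le\gamma_*$ define
$$
P_\gamma=|e^{\gamma\jx}\varphi_\at\rangle\langle e^{-\gamma\jx}\varphi_\at|,\qquad
\widehat h_\gamma=\sum_j\Big(p_j+i\gamma\frac{x_j}{\jx}\Big)^2+V-E_\at+P_\gamma .
$$
Then $\widehat h\,e^{-\gamma\jx}=e^{-\gamma\jx}\widehat h_\gamma$ on $X$, and $\widehat h_\gamma\to\widehat h$ in $\LL$ as $\gamma\to0$. Decrease $\gamma_*$ if necessary. By a Neumann series, $\|b_r(\widehat h_\gamma+r-\rho z)^{-1}b_r\|\le C$ for all $0\le\gamma\le\gamma_*$. By \eqref{eq:decay}, $\|b_rP_\gamma b_r\|\le C(1+r)$. Hence
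$$
F^\gamma(r,z)=(\widehat h_\gamma+r-\rho z)^{-1}+\Big(\frac{\chib_1(r/\rho)^2}{r-\rho z}-\frac1{1+r-\rho z}\Big)P_\gamma
$$
is analytic in $z$ and satisfies
\begin{equation}\label{eq:Fgamma}
|F^\gamma(\cdot,z)|_\rho\le C,\qquad F(r,z)\,e^{-\gamma\jx}=e^{-\gamma\jx}F^\gamma(r,z).
\end{equation}

The coefficient $w_\beta^{[d]}$ is the part of \eqref{eq:w}, taken at $g=1$, with $d_1+\dots+d_L=d$ and all $d_l\ge1$. In particular $L\le d$ and $m+n\le d$. Fix one such tuple and put
$$
\gamma_l=\gamma_*(d_1+\dots+d_l)/d,\qquad\text{so that }\gamma_0=0,\quad\gamma_L=\gamma_* .
$$
Let $\beta$ be real. Write $\varphi_\at=e^{-\gamma_L\jx}u$ on the right of \eqref{eq:v}, and move the weight to the left using \eqref{eq:Fgamma}, lowering it from $\gamma_l$ to $\gamma_{l-1}$ at $W_l$. We find that $v_{\ut}$ is given by \eqref{eq:v} with $u'=\varphi_\at$, $u=e^{\gamma_*\jx}\varphi_\at$, $F_l=F^{\gamma_l}(\cdot,z)$, and with $G^l$ having the single component
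$$
e^{\gamma_{l-1}\jx}\,G_{m_l+p_l,n_l+q_l}\,e^{-\gamma_l\jx}.
$$
This component arises from \eqref{eq:G} by two substitutions. The operator $p_j$ becomes $p_j+i\gamma x_j/\jx$ with $\gamma\in\{\gamma_{l-1},\gamma_l\}$, and each of the $d_l$ factors $\mathsf A_j^\pm$ is multiplied by $e^{-\gamma_*\jx/d}$. Put $\delta=\gamma_*/\Lambda$. Then
$$
\big|e^{\mp i\beta k\cdot x_j}e^{-\gamma_*\jx/d}\big|\le1,\qquad\beta\in S_d,\quad|k|\le\Lambda .
$$
By Cauchy's estimates these functions are analytic in $\beta\in S_d$ with respect to the supremum norm in $(x,k)$. So $G^l$ extends analytically to $S_d$, with $\|G^l\|\le C$. By Lemma \ref{lem:chain}, $v_{\ut}$ extends analytically as well, with $\|v_{\ut}\|^\#\le C^d$. There are at most $d\,15^d$ tuples, which gives the bound on $w_\beta^{[d]}$. Rotation invariance of $H(w_\beta^{[d]}(z))$ holds for real $\beta$ and persists by the identity theorem.

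The coefficient $Q^{[d]}_\beta(z)$ is a sum of at most $C^d$ terms $\pm FW_1\cdots FW_L\chi\iota$, with $W_l=W^{0,0}_{p_l,q_l}[G]$ at $g=1$ and $\sum_l(p_l+q_l)=d$. The range of $\chi\iota$ lies in $\varphi_\at\otimes\FF$, so we can insert the same weights. The claim follows from \eqref{eq:vertex} and \eqref{eq:Fgamma}.
\end{proof}

\section{Exterior Scaling}\label{sec:ext}

In this section we assume (H) and (C). For $\tau>0$ and $0<\epsilon<1$ let
$$
\mathcal A_{\tau,\epsilon}=\{\beta\in\C\mid\tau<|\beta|<2\tau,\ \cos(\arg\beta)>\epsilon\}.
$$

\begin{theorem}\label{thm:ext}
There is $c_0\in(0,1]$ such that the following holds for $0<\epsilon<1$ and $0<\tau\le c_0\epsilon$. On $D_{c_0\epsilon}\times\mathcal A_{\tau,\epsilon}$ there are analytic functions $\EE(g,\beta)$ and $\Psi(g,\beta)\in\HH$ with
$$|\EE|<\rho_0/2,\qquad\|\Psi-\varphi_\at\otimes\Omega\|\le1/4 .$$
For real $\beta\in\mathcal A_{\tau,\epsilon}$ there is a unitary $U_\beta$ on $\HH_\at$ such that $1_{1/\tau}U_\beta=1_{1/\tau}$ and $U_\beta^*\Psi(g,\beta)$ is an eigenvector of $H_{g,\beta}$ with eigenvalue $E_\at+\EE(g,\beta)$.
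\end{theorem}

We prepare the proof by defining the deformation. Throughout, $\tau\le\epsilon$, and $\tau$ is so small that $v(x)=-Z/|x|$ for $|x|\ge1/\tau$. Constants do not depend on $\tau$, $\epsilon$, or $\beta$. Dot products and squares of complex vectors are bilinear.

Fix a smooth, concave, nondecreasing function $\sigma$ on $[0,\infty)$ with $\sigma(s)=s$ for $s\le1$, which is constant for $s\ge2$. Let $\Theta(x)=\sigma(|x|)x/|x|$ on $\R^3$. The map $\Theta$ and its derivatives are bounded. Its Jacobian $D\Theta$ is real symmetric with eigenvalues $\sigma'(|x|)$ and $\sigma(|x|)/|x|$, so $0\le D\Theta\le1$. For $\beta\in\mathcal A_{\tau,\epsilon}$ we put $\phi=\arg\beta$, $\theta=\tau/\beta$, and
$$
\Phi(x)=\theta x+(1-\theta)\tau^{-1}\Theta(\tau x).
$$
Then $\Phi(x)=x$ for $|x|\le1/\tau$. The choice of $\theta$ ensures that
\begin{equation}\label{eq:betaPhi}
\beta\Phi(x)=\tau x+(\beta/\tau-1)\Theta(\tau x),\qquad\text{and so}\quad|\im\beta\Phi(x)|\le C .
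\end{equation}
For $y\in[0,1]$ let $\mu(y)=y+(1-y)\theta$. Since $1/2<|\theta|<1$ and $\re\theta>0$,
\begin{equation}\label{eq:mu}
1/5\le|\mu(y)|^2\le1,\qquad\arg\mu(y)\text{ lies between }0\text{ and }-\phi .
\end{equation}
We have $D\Phi(x)=\mu(D\Theta(\tau x))$. Thus $D\Phi$ is diagonal in a real orthonormal basis, with eigenvalues of the form $\mu(y)$. With $J=\det D\Phi$ and $\ell=\nabla J/J$ we get $\|D\Phi^{-1}\|\le C$ and $|\ell|\le C\tau$. Define
$$
\pi_j=D\Phi(x_j)^{-1}\big(p_j+\tfrac i2\ell(x_j)\big),\qquad\pi_j'=\big(p_j-\tfrac i2\ell(x_j)\big)D\Phi(x_j)^{-1},
$$
where $\pi_j$ is a column and $\pi_j'$ a row of operators.

To deform the repulsion, note that for $x\ne x'$
$$
\Phi(x)-\Phi(x')=\mu(M)(x-x'),\qquad M=\int_0^1D\Theta\big(\tau x'+t\tau(x-x')\big)\,dt .
$$
The matrix $M$ is real symmetric with $0\le M\le1$. Diagonalizing it, we see that
$$
s(x,x')=\frac{(\Phi(x)-\Phi(x'))^2}{|x-x'|^2}
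$$
is a convex combination of three numbers $\mu(y)^2$. By \eqref{eq:mu} each of these has argument between $0$ and $-2\phi$, and satisfies $\re e^{i\phi}\mu(y)^2\ge\frac15\cos\phi$. As $2|\phi|<\pi$, it follows that
\begin{equation}\label{eq:s}
\epsilon/5\le|s|\le1,\qquad\arg s\text{ lies between }0\text{ and }-2\phi .
\end{equation}
In particular the principal branch of $s^{-1/2}$ is analytic in $\beta$. Finally set $v_\beta(x)=v(x)$ for $|x|\le1/\tau$, and
$$
v_\beta(x)=-\frac{Z}{|x|\,\mu\big(\sigma(\tau|x|)/(\tau|x|)\big)}\qquad\text{for }|x|>1/\tau .
$$
By \eqref{eq:mu} we have $|v_\beta-v|\le C\tau$. The deformed atomic Hamiltonian is the form
$$
\widetilde H_\at=\sum_j\big(\pi_j'\cdot\pi_j+v_\beta(x_j)\big)+\sum_{i<j}\frac{\nu\,s(x_i,x_j)^{-1/2}}{|x_i-x_j|}.
$$
By the bounds above and Hardy's inequality, it is an analytic $\LL$-valued function of $\beta\in\mathcal A_{\tau,\epsilon}$.

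\begin{lemma}\label{lem:coercive}
Let $\beta\in\mathcal A_{\tau,\epsilon}$ and $I=\widetilde H_\at-H_\at$. Then for $u\in X$
\begin{equation}\label{eq:coercive}
\re e^{-i\phi}\langle u,\widetilde H_\at u\rangle\ge\cos\phi\,\langle u,H_\at u\rangle-C\tau\|bu\|^2,
\end{equation}
and
\begin{equation}\label{eq:offdiag}
\|b^{-1}IP_\at b^{-1}\|+\|b^{-1}P_\at Ib^{-1}\|\le C\tau .
\end{equation}
\end{lemma}

\begin{proof}
If $|\zeta|\ge1$ and $\arg\zeta$ lies between $0$ and $2\phi$, then $\re e^{-i\phi}\zeta\ge\cos\phi$. By \eqref{eq:mu} and \eqref{eq:s}, this applies to the eigenvalues of $D\Phi^{-2}$ and to $s^{-1/2}$. The kinetic term is
$$
\langle u,\pi_j'\cdot\pi_ju\rangle=\int\big(\overline{p_ju}-\tfrac i2\overline u\,\ell(x_j)\big)\cdot D\Phi(x_j)^{-2}\big(p_ju+\tfrac i2u\,\ell(x_j)\big)\,dx .
$$
The terms containing $\ell$ are bounded by $C\tau\|bu\|^2$. For the remaining term we use the real eigenbasis of $D\Phi(x_j)$ and obtain
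$$
\re e^{-i\phi}\langle u,\pi_j'\cdot\pi_ju\rangle\ge\cos\phi\,\|p_ju\|^2-C\tau\|bu\|^2 .
$$
For the potentials we have, pointwise,
$$
\re e^{-i\phi}v_\beta\ge v\cos\phi-C\tau,\qquad \re e^{-i\phi}\nu s^{-1/2}\ge\nu\cos\phi .
$$
The second inequality uses $\nu\ge0$. Summing gives \eqref{eq:coercive}.

The integrand of $\langle u,I\varphi_\at\rangle$ vanishes where all $|x_j|\le1/\tau$. Everywhere it is bounded by
$$
C\epsilon^{-1/2}\Big(|u|+|\nabla u|+\sum_{i<j}\frac{|u|}{|x_i-x_j|}\Big)\big(|\varphi_\at|+|\nabla\varphi_\at|\big).
$$
Hardy's inequality, \eqref{eq:decay}, and $\tau\le\epsilon$ now give
$$
|\langle u,I\varphi_\at\rangle|\le C\tau^{-1/2}e^{-\gamma_*/\tau}\|bu\|\le C\tau\|bu\| .
$$
The same bound holds for $\langle\varphi_\at,Iu\rangle$. This proves \eqref{eq:offdiag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
We apply Theorem \ref{thm:ini} with
$$
\rho=\rho_0\epsilon/2,\qquad h=\Pb(\widetilde H_\at-E_\at)\Pb,\qquad G_{0,0}=P_\at I+\Pb IP_\at .
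$$
Note that $h+G_{0,0}=\widetilde H_\at-E_\at$. The other components of $G$ are given by \eqref{eq:G}, with $\beta x_j$ replaced by $\beta\Phi(x_j)$, and with $p_j$ replaced by $\pi_j$ in $G_{1,0}$ and by $\pi_j'$ in $G_{0,1}$. By \eqref{eq:betaPhi} the new functions $\mathsf A_j^\pm$ are uniformly bounded, and they are analytic in $\beta$. Together with \eqref{eq:offdiag}, this shows that $(h,G)$ is analytic in $(g,\beta)$ and that
$$
\|G\|\le C(|g|+\tau)\le Cc_0\epsilon .
$$
For $u\in\Pb X$ and $r\ge0$, the bounds \eqref{eq:coercive} and \eqref{eq:gap} give
$$
\re e^{-i\phi}\langle u,(h+r)u\rangle\ge(\rho_0\epsilon-Cc_0\epsilon)\|b_ru\|^2 .
$$
So \eqref{eq:adm} and $\|G\|\le\eta\rho$ hold if $c_0$ is small, independently of $\tau$ and $\epsilon$.

Now let $\beta$ be real. Then $\Phi$ is a diffeomorphism of $\R^3$ which commutes with rotations, and
$$
(U_\beta u)(x_1,\dots,x_N)=\prod_jJ(x_j)^{1/2}\,u(\Phi(x_1),\dots,\Phi(x_N))
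$$
is unitary on $\HH_\at$. It preserves $X$, commutes with rotations, and satisfies $1_{1/\tau}U_\beta=1_{1/\tau}$. The chain rule gives $U_\beta x_jU_\beta^*=\Phi(x_j)$ and $U_\beta p_jU_\beta^*=\pi_j$. The components of $\pi_j$ are therefore symmetric, so they coincide with those of $\pi_j'$. Hence, as forms,
$$
U_\beta(H_{g,\beta}-E_\at)U_\beta^*=h+H_f+W[G].
$$
For real $\beta$ the forms $h$ and $W[G]$ are rotation invariant, and by the identity theorem they are so on all of $\mathcal A_{\tau,\epsilon}$. Theorem \ref{thm:ini} now provides $\EE$ and $\Psi$ with the stated properties.
\end{proof}

\section{Main Theorems}\label{sec:main}

We need to compare eigenvectors obtained from different constructions. Fix $\beta\in\R$. A \emph{branch} is a pair of functions $E(g)\in\C$ and $\psi(g)\in\HH\setminus\{0\}$, analytic near $g=0$, with $H_{g,\beta}\psi(g)=E(g)\psi(g)$ and $|E(0)-E_\at|<\rho_0$.

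\begin{lemma}\label{lem:unique}
Near $g=0$, any two branches have the same eigenvalue and proportional eigenvectors.
\end{lemma}

\begin{proof}
Since $H_f$ is absolutely continuous on $\Omega^\perp$, all eigenvectors of $H_{0,\beta}=H_\at+H_f$ have the form $u\otimes\Omega$. By \eqref{eq:gap}, every branch has $E(0)=E_\at$ and $\psi(0)\in\C\,\varphi_\at\otimes\Omega$. For small real $g$ the vectors $\psi_1(g),\psi_2(g)$ of two branches are thus non-orthogonal eigenvectors of a symmetric operator. Hence $E_1=E_2$.

Normalize the branches by $\langle\varphi_\at\otimes\Omega,\psi_i(g)\rangle=1$. If they differ, then $\psi_1(g)-\psi_2(g)=g^m\zeta(g)$ with $\zeta$ analytic and $\zeta(0)\ne0$. For real $g\ne0$ and $u\in D(H_{0,\beta})$ we have $\langle(H_{g,\beta}-E_1(g))u,\zeta(g)\rangle=0$. Letting $g\to0$ shows that $\zeta(0)$ is a multiple of $\varphi_\at\otimes\Omega$. But $\zeta(0)$ is orthogonal to this vector, a contradiction.
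\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Use the setting of Section \ref{sec:strip}. Choose $g_1>0$ so that Theorem \ref{thm:ini} applies for $|g|<g_1$ and $\sum_{d\ge1}(C_1g_1)^d\le\min(\epsilon_*,1)$. With $\EE$ and $\Psi$ from \eqref{eq:EPsi}, set $E_\beta(g)=E_\at+\EE$, $\psi_\beta(g)=\Psi$, and
\begin{equation}\label{eq:P}
P_\beta(g)=\frac{|\psi_\beta(g)\rangle\langle\psi_{\overline\beta}(\overline g)|}{\langle\psi_{\overline\beta}(\overline g),\psi_\beta(g)\rangle}.
\end{equation}
Both vectors are within $1/4$ of $\varphi_\at\otimes\Omega$, so the denominator has modulus at least $7/16$. For real $\beta$ this is a rank one eigenprojection, and $P_\beta(g)^*=P_\beta(\overline g)$.

By \cite[Theorem 1]{HH2} there is a branch, analytic on a disc independent of $\beta$, whose eigenvalue equals $\inf\sigma(H_{g,\beta})$ for real $g$. We decrease $g_1$ to fit in this disc. By Lemma \ref{lem:unique} and the identity theorem, that eigenvalue is $E_\beta(g)$. The photon number parity conjugates $H_{g,\beta}$ to $H_{-g,\beta}$, so Lemma \ref{lem:unique} also gives $E_\beta(-g)=E_\beta(g)$. This proves (i).

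For (ii), fix $n\ge1$. For $(g,\beta)\in D_{g_1}\times S_n$ define the truncations
$$
w^{\le n}=w_*+\sum_{d=1}^ng^dw_\beta^{[d]},\qquad Q^{\le n}(z)=\chi\iota+\sum_{d=1}^ng^dQ_\beta^{[d]}(z).
$$
Since $S_n\subset S_d$ for $d\le n$, Theorem \ref{thm:strip} shows that they are analytic, that $w^{\le n}\in\mathcal B_*$, and that $\|Q^{\le n}\|\le2$. Insert them in \eqref{eq:EPsi} to define $E^{\le n}_\beta(g)$ and $\psi^{\le n}_\beta(g)$. By Theorem \ref{thm:rg} these functions are analytic on $D_{g_1}\times S_n$ and bounded uniformly in $n$. At $g=0$ they equal $E_\at$ and $\varphi_\at\otimes\Omega$. By the Schwarz lemma there is $g_0\le g_1/3$, independent of $n$, such that $\|\psi^{\le n}_\beta(g)-\varphi_\at\otimes\Omega\|\le1/4$ on $D_{3g_0}\times S_n$. On this set \eqref{eq:P}, with $\psi^{\le n}$ in place of $\psi$, defines an analytic function $P^{\le n}$ which is bounded uniformly in $n$.

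We claim that $f_\beta(g)-f^{\le n}_\beta(g)=O(g^{n+1})$ for real $\beta$. Indeed, for $|g|<g_1$ and $|y|<g_1^{n+1}$ the kernel
$$
w^{\le n}+y\sum_{d>n}g^{d-n-1}w_\beta^{[d]}
$$
lies in $\mathcal B_*$. Modify $Q^{\le n}$ in the same way. Then \eqref{eq:EPsi} yields analytic functions of $(g,y)$. They reduce to the truncated objects at $y=0$ and to the exact ones at $y=g^{n+1}$. This proves the claim for $E$ and $\psi$, and it follows for $P$ by \eqref{eq:P}. Therefore
$$
f_\beta^{(n)}=\frac1{2\pi i}\oint\frac{f^{\le n}_\beta(g)}{g^{n+1}}\,dg,
$$
where the integral is over any circle of radius less than $3g_0$ about zero. The right side is analytic on $S_n$ and bounded by $C(3g_0)^{-n}$. This proves (ii).

By (ii) and Cauchy's estimate in $\beta$,
\begin{equation}\label{eq:der}
\sup_{\beta\in\R}\|\partial_\beta^kf^{(n)}_\beta\|\le Ck!\,(n/\delta)^k(3g_0)^{-n},\qquad n\ge1 .
\end{equation}
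So the series in $g$ converges in $C^k_B$, uniformly on $D_{g_0}$, for every $k$. Put $t=\log(3g_0/|g|)>1$. Since $n^ke^{-nt/2}\le k!(2/t)^k$, we have $\sum_{n\ge1}n^ke^{-nt}\le Ck!(2/t)^k$. Together with \eqref{eq:der} this gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
If $\alpha_0^{3/2}<g_0$, then by \eqref{eq:der} the series \eqref{eq:pm} may be differentiated termwise on $[0,\alpha_0]$ any number of times. Write
\begin{equation}\label{eq:un}
u(\alpha)=\sum_{n\ge0}\alpha^nu_n(\alpha),\qquad u_n(\alpha)=\alpha^{2n}f_\alpha^{(2n+j)},
\end{equation}
where $j=0$ for $f_+$ and $j=1$ for $f_-$. Let $\delta_1=\min(1,\delta/2)$. By Theorem \ref{thm:main1}(ii), $u_n$ is analytic on $D_{\delta_1/(n+1)}$. There, and on $[0,1]$, it is bounded by $C_2^{n+1}$ for some $C_2\ge1$. After decreasing $\alpha_0$, Lemma \ref{lem:series} in Appendix B with $\mathcal D=[0,\alpha_0]$ gives \eqref{eq:remainder}.
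\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $c=\min(c_0,g_0,1/R)$, $0<\epsilon<1$, and $0<\tau\le c\epsilon$. On $D_{c\epsilon}\times\mathcal A_{\tau,\epsilon}$ consider the functions $E_\at+\EE$ and $1_R\widetilde P1_R$. Here $\EE$ and $\Psi$ are taken from Theorem \ref{thm:ext}, and
$$
\widetilde P(g,\beta)=\frac{|\Psi(g,\beta)\rangle\langle\Psi(\overline g,\overline\beta)|}{\langle\Psi(\overline g,\overline\beta),\Psi(g,\beta)\rangle}.
$$
Both functions are analytic and bounded uniformly in $\tau$ and $\epsilon$. For real $\beta$ the pair $(E_\at+\EE,U_\beta^*\Psi)$ is a branch. Lemma \ref{lem:unique} and the identity theorem in $g$ give
$$
E_\at+\EE(g,\beta)=E_\beta(g),\qquad\widetilde P(g,\beta)=U_\beta P_\beta(g)U_\beta^* .
$$
Since $R\le1/\tau$, we also get $1_R\widetilde P1_R=1_RP_\beta(g)1_R$.

The sets $D_{c\epsilon}\times\mathcal A_{\tau,\epsilon}$ cover $\mathcal U_c$. To see this, given $(g,\beta)\in\mathcal U_c$, choose $\epsilon<\cos(\arg\beta)$ with $\max(|g|,|\beta|)<c\epsilon$, and choose $\tau\in(|\beta|/2,|\beta|)$. A nonempty intersection of two such sets is the product of a disc and a connected annular sector containing a real interval. The corresponding functions agree for real $\beta$, and hence on the whole intersection. They therefore patch together to give the required extensions.
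\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:borel}]
Let $f$ be $E$ or $1_RP1_R$, and let $\mathcal D_c=\{\re\alpha^{-1}>c^{-1}\}$. This is the disc on which $|\alpha|<c\cos(\arg\alpha)$. By Theorem \ref{thm:main2} and Cauchy's estimate in $g$, the coefficients $f_\alpha^{(n)}$ are analytic on $\mathcal D_c$ and satisfy
$$
\|f_\alpha^{(n)}\|\le C\big(c\cos(\arg\alpha)\big)^{-n}\le C|\alpha|^{-n}.
$$
Thus the functions $u_n$ in \eqref{eq:un} are analytic on $\mathcal D_c$, with $\|u_n(\alpha)\|\le C|\alpha|^{-j}$. On the convex set $\mathcal D_c\cap D_{\delta_1/(n+1)}$, which contains a real interval, they agree with the extensions used in the proof of Corollary \ref{cor:smooth}. On the rest of $\mathcal D_c$ we have $|\alpha|^{-j}\le(n+1)/\delta_1$. After enlarging $C_2$ we therefore have $\|u_n\|\le C_2^{n+1}$ on $\mathcal D_c\cup D_{\delta_1/(n+1)}$.

Let $\alpha_1=\min(c,\alpha_0,(2C_2)^{-1})$. The series \eqref{eq:un} converges uniformly on $\mathcal D$, so $u$ is analytic and bounded there. Lemma \ref{lem:series} gives \eqref{eq:remainder} on $\mathcal D$. Since $m^m\le e^mm!$, we get $\|c_m\|/m!\le(Ce/\log m)^m$ for $m\ge2$, so $\widehat u$ is entire. The same inequality shows that the hypothesis of Theorem \ref{thm:sokal} holds, and that theorem gives the integral formula.
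\end{proof}

\section*{Appendix A: An Elementary Estimate}

We prove \eqref{eq:vertex}. For a $\mathcal B(\HH_\at)$-valued function $\zeta(r,Y^{(p,q)})$, the square of the norm of
$$\int\frac{dY^{(p,q)}}{|Y^{(p,q)}|^{1/2}}\,a^*(Y^{(p)})\zeta(H_f,Y^{(p,q)})a(\widetilde Y^{(q)})$$
is at most
\begin{equation}\label{eq:sharp}
\int\frac{dY^{(p,q)}}{|Y^{(p,q)}|^2}\sup_{r\ge0}\Big[\|\zeta(r,Y^{(p,q)})\|^2\prod_{l=1}^p(r+\Sigma[Y^{(l)}])\prod_{l=1}^q(r+\Sigma[\widetilde Y^{(l)}])\Big],
\end{equation}
see \cite[Lemma 27]{HH3}. By the pull-through formula $f(H_f)a^*(K)=a^*(K)f(H_f+|k|)$, the operator in \eqref{eq:vertex} is of this form, with
$$
\zeta=b^{-1}_{r+\Sigma[Y^{(p)}]}\,G_{m+p,n+q}\,b^{-1}_{r+\Sigma[\widetilde Y^{(q)}]} .
$$
If $p+q=0$, the bound \eqref{eq:vertex} is immediate. If $m=n=q=0$ and $p=1$, then $\|\zeta\|^2\le(1+r+\Sigma[Y^{(1)}])^{-1}\|G_{1,0}b^{-1}\|^2$, so the bracket in \eqref{eq:sharp} is at most $\|G\|^2$. The case $m=n=p=0$, $q=1$ is symmetric. In the remaining cases $m+p+n+q=2$. Then $\|\zeta\|\le(1+r)^{-1}\|G\|$, and the bracket is at most $(1+2\Lambda)^2\|G\|^2$. Since $\int_{|k|\le\Lambda}|k|^{-2}\,dk<\infty$, the estimate follows.

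\section*{Appendix B: Summation of Power Series}

\begin{lemma}\label{lem:series}
Let $C_2\ge1$ and $\delta_1>0$, and let $\mathcal D\subset\C$ be a set on which $|\alpha|\le(2C_2)^{-1}$. For $n\ge0$ let $u_n$ be a Banach space valued function on $\mathcal D\cup D_{\delta_1/(n+1)}$ with $\|u_n\|\le C_2^{n+1}$. Suppose that $u_n$ is analytic on $D_{\delta_1/(n+1)}$, with Taylor coefficients $u_{n,l}$. Then $u(\alpha)=\sum_n\alpha^nu_n(\alpha)$ and $c_m=\sum_{n\le m}u_{n,m-n}$ satisfy \eqref{eq:remainder} for $m\ge2$ and $\alpha\in\mathcal D$, with $C$ depending only on $C_2$ and $\delta_1$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:log}
p^{m-p}\le(m/\log m)^m,\qquad p\ge1,\quad m\ge2 .
\end{equation}
This is clear if $p\le m/\log m$. Otherwise $p=tm/\log m$ with $t>1$. Then $p\ge\sqrt m$, so $p^{-p}\le e^{-tm/2}$. The left side of \eqref{eq:log} is thus at most $(m/\log m)^m(te^{-t/2})^m$, and $te^{-t/2}<1$. Taking $p=n+1$ we obtain
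\begin{equation}\label{eq:log2}
\sum_{n=0}^m(n+1)^{m-n}\le(m+1)^2(m/\log m)^m .
\end{equation}
Cauchy's estimate gives $\|u_{n,l}\|\le C_2^{n+1}((n+1)/\delta_1)^l$. With \eqref{eq:log2} this proves the bound on $c_m$.

Let $\alpha\in\mathcal D$, $y=2(n+1)|\alpha|/\delta_1$, and $j\ge1$. We claim that
$$
\Big\|u_n(\alpha)-\sum_{l<j}u_{n,l}\alpha^l\Big\|\le3C_2^{n+1}y^j .
$$
If $y\le1$, the left side is at most $C_2^{n+1}\sum_{l\ge j}(y/2)^l$. If $y>1$, it is at most $C_2^{n+1}(1+\sum_{l<j}(y/2)^l)$. In both cases the claim follows. We use it with $j=m-n$ for $n<m$, and we bound the terms with $n\ge m$ by a geometric series. This yields
$$
\Big\|u(\alpha)-\sum_{l<m}c_l\alpha^l\Big\|\le|\alpha|^m\Big(3\sum_{n<m}C_2^{n+1}(2/\delta_1)^{m-n}(n+1)^{m-n}+2C_2^{m+1}\Big).
$$
Now apply \eqref{eq:log2} again.
\end{proof}

\begin{theorem}[Nevanlinna, Sokal \cite{So80}]\label{thm:sokal}
Let $u$ be analytic on $\mathcal D=\{\re\alpha^{-1}>\alpha_1^{-1}\}$. Suppose that
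$$\Big|u(\alpha)-\sum_{l<m}c_l\alpha^l\Big|\le C^{m+1}m!\,|\alpha|^m$$
for all $m\ge0$ and $\alpha\in\mathcal D$. Then $\widehat u(t)=\sum_mc_mt^m/m!$ converges near zero and continues analytically to a neighbourhood of $[0,\infty)$. It satisfies $\sup_{t\ge0}e^{-t/\alpha_1}|\widehat u(t)|<\infty$, and $u(\alpha)=\alpha^{-1}\int_0^\infty e^{-t/\alpha}\widehat u(t)\,dt$ on $\mathcal D$.
\end{theorem}

In Corollary \ref{cor:borel} the function $\widehat u$ is already known to be entire. The operator valued case therefore follows by applying Theorem \ref{thm:sokal} to linear functionals of $u$. The uniform boundedness principle then gives the exponential bound in norm.

\end{document}
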